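\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\oM{\overline{M}}
\def\Mor{\mathrm{Mor}}
\def\one{\mathbf{1}}

\title[Curves with prescribed tangency]{Curves with prescribed tangency on log Fano complete intersections of index $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
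We classify the dominant families of rational curves with prescribed contact orders along the boundary of a general log Fano complete intersection pair of index $1$ and dimension at least $3$.  Apart from covers of lines there is exactly one such family for every degree and every list of contact orders.  The main step is a Movable Bend and Break lemma for $\bA^1$-curves, which we also prove for all log Fano threefolds and fourfolds with smooth ample boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subset \bP^N$ be a smooth complex complete intersection of multidegree $(d_1,\ldots,d_c)$, where $c \geq 0$ and $d_i \geq 2$, and let $D \subset X$ be a smooth divisor cut out by a form of degree $d_0 \geq 1$.  We call $(X,D)$ a complete intersection pair.  It is log Fano when its index $N+1-\sum_{i=0}^c d_i$ is positive.  The geometric counterparts of integral points and Campana points on $(X,D)$ are rational curves which meet $D$ with prescribed multiplicities.  For a sequence $\mu = (m_1,\ldots,m_k)$ of positive integers with sum $d_0e$, let $M_\mu(X,e)$ be the moduli space of degree $e$ maps
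\[
f: (\bP^1,p_1,\ldots,p_k) \to X \qquad \textrm{such that} \qquad f^*D = m_1p_1 + \cdots + m_kp_k.
\]
When $k=1$ these maps are called $\bA^1$-curves.  Our main result determines the dominant components of $M_\mu(X,e)$ at the edge of the log Fano range, which includes the complement of a hypersurface of degree $N$ in $\bP^N$.

\begin{theo} \label{theo: main}
Let $(X,D)$ be a general complete intersection pair of index $1$ and dimension $n \geq 3$.  There is a proper closed subset $V \subsetneq D$ such that, for every $e \geq 1$ and every $\mu$, the components of $M_\mu(X,e)$ containing a curve which meets $D \setminus V$ are the following:
\begin{itemize}
\item one component whose general member is birational onto its image;
\item if $e \geq 2$ and $d_0$ divides every $m_i$, one component consisting of degree $e$ covers of lines which meet $D$ in a single point.
\end{itemize}
These components have the expected dimension $e+k+n-3$ and their curves dominate $X$.
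\end{theo}

Here ``general'' refers to one Zariski open set of pairs, independent of $e$ and $\mu$.  We make no claim about components whose curves meet $D$ only along $V$.

For rational curves without tangency conditions the corresponding problem has a long history; see for example \cite{HRS04}, \cite{CS09}, and \cite{RY19}, the last of which treats general hypersurfaces of index at least $3$.  For $\bA^1$-curves, existence is now well understood (\cite{KM99}, \cite{CZ19}, \cite{CT26}), but much less is known about their moduli.  Chen and Zhu \cite{CZ18} describe the spaces of $\bA^1$-curves of degrees $1$ and $2$ through general points of a complete intersection pair.  Browning and Sawin \cite{BS20} prove irreducibility in high degree on affine hypersurfaces whose dimension is exponentially large compared to their degree.  Toric pairs are treated in \cite{CLT26}.  We know of no earlier classification in all degrees and for all contact orders on complete intersection pairs of small index.

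We prove Theorem \ref{theo: main} by breaking curves and gluing them back together, a method which goes back to \cite{HRS04}.  For this to work the broken curve must lie on only one component of the moduli space.  In the absence of a boundary this is arranged by a ``Movable Bend and Break'' lemma, which deforms a free curve to a union of two free curves (\cite{Tes09}, \cite{LT21}, \cite{BLRT22}).  An $\bA^1$-curve on an affine variety cannot break at an interior point, so the logarithmic statement has to take place along $D$.

\begin{theo}{\textnormal{(Movable Bend and Break for $\bA^1$-curves)}} \label{theo: mbb}
Let $X$ be a smooth projective variety of dimension $n \geq 3$ and let $D$ be a smooth ample divisor such that $-(K_X+D)$ is ample.  Let $M$ be a dominant component of the space of $\bA^1$-curves of $-(K_X+D)$-degree $d$.  Assume one of the following:
\begin{enumerate}
\item $(X,D)$ is a complete intersection pair of index $1$ and $d \geq 2$;
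\item $n=3$ and $d \geq 4$;
\item $n=4$ and $d \geq Q$, where $Q$ is an absolute constant.
\end{enumerate}
Then the closure of $M$ contains a stable map consisting of two free $\bA^1$-curves attached at their contact points to a contracted component.
\end{theo}

No generality is required in Theorem \ref{theo: mbb}.  To prove it we fix the contact point at a very general point of $D$ and let the leading coefficient of the equation of $D$ tend to zero.  As in \cite{CH98} and \cite{Gat02}, this pushes part of the curve into $D$.  A dimension count shows that the limit is a free or constant curve in $D$ with free $\bA^1$-curves of degree $1$ attached.  For complete intersections, Hartshorne's connectedness theorem then shows that every family has a limit in which such a line really does split off.  Thus every family is a sum of lines, and the relations between these sums come from conics (Section \ref{sec: lowdegree}).  We pass to arbitrary contact orders by letting the contact points collide.

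Batyrev's heuristic for Manin's Conjecture assumes that each degree is represented by a single family once the accumulating families are removed.  Theorem \ref{theo: main} establishes this for $\bA^1$-curves and for Campana curves on our pairs.  In terms of the counting function for $\bA^1$-curves defined in Section \ref{sec: GM}, we obtain:

\begin{coro} \label{coro: count}
Let $(X,D)$ be as in Theorem \ref{theo: main} and let $q>1$.  As $e \to \infty$ we have
\[
\overline{N}(X,D,q,e) \sim \frac{q^{n}}{1-q^{-1}} q^{e}.
\]
\end{coro}

\begin{exam}
Let $D \subset \bP^3$ be a general cubic surface.  Then we may take $V$ to be the union of the $27$ lines.  For every $e$, the irreducible rational space curves of degree $e$ which meet $D$ along a single branch, at a point outside the $27$ lines, form an irreducible family of dimension $e+1$.
\end{exam}

\section{Preliminaries} \label{sec: pre}

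The ground field is $\bC$.  In this paper a \emph{log Fano pair} consists of a smooth projective variety $X$ of dimension $n \geq 3$ and a smooth ample divisor $D$ such that $-(K_X+D)$ is ample.  The \emph{degree} of a curve is its intersection with $-(K_X+D)$.  By adjunction $D$ is a Fano variety, and for curves in $D$ this is the anticanonical degree.

\subsection{Curves with prescribed tangency}

Fix a curve class $\beta$ of degree $d$ and a sequence $\mu = (m_1,\ldots,m_k)$ of positive integers with sum $D \cdot \beta$.  A \emph{$\mu$-curve} is a map $f: (\bP^1,p_1,\ldots,p_k) \to X$ with $f^*D = \sum m_ip_i$.  Those of class $\beta$ form a locally closed subset $M_\mu(X,\beta)$ of $\oM_{0,k}(X,\beta)$, and closures are always taken in the latter space.  A subscript $P$ denotes the locus where $f(p_1)=P$.  A component is \emph{dominant} if its curves dominate $X$.  An \emph{$\bA^1$-line} is an $\bA^1$-curve of degree $1$.

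The tangent and obstruction spaces for deformations of a $\mu$-curve are $H^0$ and $H^1$ of
\[
\cN_f = \mathrm{coker}\left( T_{\bP^1}(-\textstyle\sum p_i) \to f^*T_X(-\log D) \right)
\]
(see \cite[Section 5]{KM99} or \cite{CZ19}).  Hence every component of $M_\mu(X,\beta)$ has dimension at least $\chi(\cN_f) = d+k+n-3$.  The sheaf $\cN_f$ is locally free at $p_i$ with fiber $T_{f(p_i)}D$, and restriction to this fiber is the differential of the evaluation map at $p_i$.

We say that $f$ is \emph{free} if $\cN_f$ is globally generated.  This holds if $f^*T_X(-\log D)$ is nef, and for $k=1$ the two conditions are equivalent.  At a free curve the moduli stack is smooth of the expected dimension and the evaluation maps to $D$ are smooth.  The usual generic smoothness argument (\cite[II.3.10]{Kol96}) shows that the contact points of the non-free curves in $M_\mu(X,\beta)$ are not dense in $D$.  It also shows that a component is dominant if and only if it contains a free curve, if and only if evaluation at $p_1$ dominates $D$.

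Fix a proper closed subset $B \subsetneq D$ which contains all rational curves of degree $1$ in $D$ and the contact points of all non-free $\bA^1$-lines.  A very general point $P \in D$ has the following properties: it lies outside $B$, every rational curve in $D$ through $P$ is free in $D$, and every $\mu$-curve with $f(p_1)=P$ is free.  For such a point the components of $M_\mu(X,\beta)_P$ are disjoint and have dimension $d+k-2$.

\subsection{Complete intersection pairs} \label{subsec: ci}

Suppose that $X = \{G_1 = \cdots = G_c = 0\}$ and $D = X \cap \{F=0\}$ form a complete intersection pair of index $1$.  Thus $\sum_{i=0}^c d_i = N$, and the degree of a curve is its degree in $\bP^N$.  Set
\[
Y = \{ G_1 = \cdots = G_c = 0, \ z^{d_0} = F \} \subset \bP^{N+1}
\]
and identify $D$ with $\{z=0\} \subset Y$.  Then $(Y,D)$ is a log Fano pair, $Y \setminus D \to X \setminus D$ is a cyclic \'etale cover, and $T_Y(-\log D)$ is the pullback of $T_X(-\log D)$.  Every $\bA^1$-curve on $X$ lifts to $Y$, and lifting preserves degree and freeness.  An $\bA^1$-curve of degree $e$ on $Y$ has contact order $e$.  We write $A(X,e)$ and $A(Y,e)$ for the spaces of $\bA^1$-curves of degree $e$.

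\begin{lemm} \label{lemm: linecount}
Through a very general point $P \in D$ there pass exactly $s = \prod_{i=0}^c d_i! \geq 4$ lines of $Y$, and all of them are free $\bA^1$-lines.
\end{lemm}

\begin{proof}
No line through $P$ lies in $D$, so each is a free $\bA^1$-line.  Its normal bundle in $Y$ is then nef of degree $0$, so the scheme of lines through $P$ is finite and reduced.  This scheme is cut out in $\bP^N$ by $N$ equations, of degrees $1,\ldots,d_i$ for $0 \leq i \leq c$.  The bound $s \geq 4$ follows from $d_0 + \sum_{i \geq 1}(d_i-1) = n \geq 3$.
\end{proof}

\section{Smoothing combs} \label{sec: combs}

In this section $(X,D)$ is any log Fano pair.  We describe the $\mu$-curves near certain reducible stable maps.  The local equations are the familiar ones from the theory of relative and logarithmic stable maps (\cite{Li01}, \cite{AC14}, \cite{GS13}), and free curves in $D$ were used to produce $\bA^1$-curves in \cite{CZ19}.  We give a direct argument since we need to keep track of individual branches.

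\begin{defi}
A \emph{comb} is a stable map $f \in \oM_{0,k}(X,\beta)$ with domain $C = C_0 \cup T_1 \cup \cdots \cup T_r$, where $r \geq 0$, such that:
\begin{itemize}
\item the \emph{handle} $C_0$ is connected and contains the marked points, and each of its components is either contracted to a point of $D$ or is a free curve in $D$;
\item each \emph{tooth} $T_j$ is irreducible and meets the rest of $C$ in one point $q_j \in C_0$, and $(T_j,q_j)$ is a free $\bA^1$-curve.
\end{itemize}
A comb is \emph{simple} if at most one tooth has contact order greater than $1$.  It is a \emph{star} if its handle is a single contracted component.
\end{defi}

By a \emph{chart} at $f$ we mean a family of stable maps over a complex manifold $\cH$ which contains $f$ and induces an open map to the moduli space.  The connected components of the locus of $\mu$-curves in $\cH$ will be called \emph{branches}.

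\begin{prop} \label{prop: gluing}
Let $f$ be a comb and let $P = f(p_1)$.  In both $\oM_{0,k}(X,\beta)$ and $\oM_{0,k}(X,\beta)_P$ there are arbitrarily small charts $\cH$ at $f$ with the following properties.
\begin{enumerate}
\item There is at least one branch.  Every branch is a manifold of free $\mu$-curves, and its closure contains each comb in $\cH$ whose teeth are deformations of $T_1,\ldots,T_r$.
\item If $f$ is simple then there is only one branch.
\item Suppose that all the marked points lie on one contracted component.  Then from any point of any branch there is a path in that branch converging to a star in $\cH$.  The teeth of this star are smoothings of the connected curves attached to the marked component.
\end{enumerate}
\end{prop}

\begin{proof}
The bundles $f^*T_X$ and $f^*T_X(-\log D)$ are nef on every component of $C$.  For the handle this follows from the ampleness of $D$ and the fact that $T_X(-\log D)|_D$ is an extension of $T_D$ by $\cO_D$.  So both bundles have no $H^1$ after twisting by $-p_1$, and all $\mu$-curves and all teeth close to $f$ are free.

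Let $\pi: \cC \to \Delta$ be a versal deformation of the pointed curve $C$ over a polydisc.  We use coordinates $(y,(\tau_\nu))$ on $\Delta$, where $\tau_\nu$ smooths the node $\nu$.  Call the component containing $p_1$ the root.  For a node $\nu$ let $C_\nu$ be the part of $C$ separated from the root by $\nu$, and let $E_\nu \subset \cC$ be the component of $\{\tau_\nu=0\}$ which contains $C_\nu$.  Put
\[
w_\nu = D \cdot f_*C_\nu - \sum_{p_i \in C_\nu} m_i, \qquad \cL = \cO_\cC\left( \sum_i m_ip_i - \sum_\nu w_\nu E_\nu \right),
\]
and let $\one$ be the canonical meromorphic section of $\cL$.  Note that $w_j := w_{q_j}$ is the contact order of $T_j$.  Comparing degrees on components gives $\cL|_C \cong f^*\cO(D)$.  This bundle is nef, so $\cE = \pi_*\cL$ is a vector bundle on $\Delta$.

Consider the space of triples $(b,\phi,\theta)$, where $b \in \Delta$, $\phi: \cC_b \to X$ is a map, and $\theta: \phi^*\cO(D) \to \cL_b$ is an isomorphism.  Near a point over $f$ it is smooth over the stack of stable maps.  It is also smooth over $\Delta$ with relative tangent space $H^0(C,f^*\mathcal{A})$, where $\mathcal{A}$ is the Atiyah bundle of $\cO(D)$.  Let $s_D$ be the section defining $D$ and let $\Psi(b,\phi,\theta) = \theta(\phi^*s_D) \in \cE$.  The relative differential of $\Psi$ is induced by the sequence
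\[
0 \to T_X(-\log D) \to \mathcal{A} \xrightarrow{\ \xi \mapsto \xi(s_D)\ } \cO(D) \to 0,
\]
so $\Psi$ is a submersion.  Twisting by $-p_1$, we see that the same holds if we impose $\phi(p_1)=P$ and replace $\cE$ by $\pi_*\cL(-p_1)$.  In either case we obtain a chart which is the product of a ball with a neighborhood $\mathcal{U} \subset \cE$ of $\sigma_0 = f^*s_D$.  The $\mu$-curves form the preimage of
\[
R = \{ \lambda \one|_{\cC_b} \ : \ \lambda \neq 0 \textrm{ and all } \tau_\nu(b) \neq 0 \}.
\]

For a component $v$ of $C$ let $\Pi_v$ be the product of $\tau_\nu^{w_\nu}$ over the nodes between the root and $v$.  Then $\Pi_v \one$ generates $\cL$ near the points of $v$ other than nodes and marked points.  Evaluating along a section of $\pi$ through such a point and dividing by $\Pi_v\one$ gives a holomorphic function $\rho_v$ on $\cE$, and $\rho_v = \lambda/\Pi_v$ on $R$.  Evaluation along sufficiently many such sections embeds $\cE$ in a trivial bundle.  Hence a sequence in $R$ converges in $\cE$ if and only if $b$ and all the $\rho_v$ converge.  On the component of the limit curve coming from $v$, the limit section is $(\lim \rho_v)\Pi_v\one$.

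Write $\rho_j$ for $\rho_{T_j}$.  The section $\sigma_0$ vanishes on the handle.  On $T_j$ it equals $u_j\Pi_{T_j}\one$ for a constant $u_j \neq 0$, because the ratio of the two sections has no zeros or poles away from $q_j$.  Choose a small $\epsilon>0$ and shrink $\mathcal{U}$ by imposing
\begin{equation} \label{eq: region}
|y| < \epsilon, \qquad |\tau_\nu| < \epsilon, \qquad |\rho_v| < \epsilon, \qquad |\rho_j - u_j| < \epsilon,
\end{equation}
where $\nu$ and $v$ run over the nodes and components of the handle.  Let $\Omega$ be the set of tuples $(y,(\tau_\nu),\lambda,(\rho_j))$ with $\tau_\nu,\lambda \neq 0$ which satisfy \eqref{eq: region}.  It is nonempty, as we may take $\lambda$ very small.  It is connected, since the conditions on $\log|\tau_\nu|$ and $\log|\lambda|$ are convex.  By the convergence criterion, for small $\epsilon$ the set $R \cap \mathcal{U}$ is relatively compact in the original neighborhood and is the finite covering space of $\Omega$ defined by
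\begin{equation} \label{eq: roots}
\tau_{q_j}^{w_j} = \frac{\lambda}{\Pi_{v(j)} \, \rho_j}, \qquad j = 1,\ldots,r,
\end{equation}
where $v(j)$ is the component of the handle which meets $T_j$.  The branches correspond to the connected components of this covering space.

(1) For a comb as in the statement, the section $\Psi$ again vanishes on the handle and is a constant multiple of $\Pi_{T_j}\one$ on each tooth.  Choose a sequence in $\Omega$ along which $y,\tau_\nu,\rho_j$ tend to their values at this comb, while $\lambda$ tends to $0$ so quickly that $\rho_v \to 0$ for all $v$ in the handle.  It lifts to every component of the covering space, and every lift converges to the required point of $\cE$.

(2) If $f$ is simple then at most one of the equations \eqref{eq: roots} has degree greater than $1$.  Rotating $\lambda$ about the origin permutes its solutions transitively.

(3) For a node $\nu$ on the root, $C_\nu$ carries no marked point.  By stability it is not contracted, so $w_\nu>0$.  Starting from any point of $R \cap \mathcal{U}$, multiply $\lambda$ by $x \in (0,1]$ and multiply $\tau_\nu$ by $x^{1/w_\nu}$ for each node $\nu$ on the root.  This fixes $\rho_v$ for every $v$ other than the root, so the path stays in $R \cap \mathcal{U}$.  Its limit as $x \to 0$ lies over a curve whose nodes are exactly those on the root.  The limit section vanishes on the root and nowhere else.  The corresponding maps contract the root, which has degree $0$ against $D$, and so they are stars.
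\end{proof}

\begin{coro} \label{coro: unique}
A simple comb lies in the closure of exactly one component of $M_\mu(X,\beta)$.  This component is dominant, and it does not change as the comb varies in a connected family of simple combs.  The same uniqueness and constancy hold for the components of $M_\mu(X,\beta)_P$.
\end{coro}

\begin{proof}
The unique branch is connected and consists of smooth points of the moduli stack, so it meets exactly one component.  Therefore the closures of the components cut any family of simple combs into finitely many disjoint closed subsets.
\end{proof}

\section{Degenerations into the boundary} \label{sec: boundary}

We continue to work with an arbitrary log Fano pair.  Let $P \in D$ be any point and let $M$ be a component of $M_\mu(X,\beta)_P$.  Choose a projective embedding of $X$, let $e$ be the degree of $\beta$ in this embedding, and choose a vector $\hat{P}$ representing $P$.  If we parametrize a curve in $M$ so that $p_1=\infty$, then it is given by a unique vector of polynomials
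\[
\hat{f}(t) = \hat{P}t^e + (\textrm{lower order terms}).
\]
Let $Z$ be the closure of the set of all the resulting tuples $(\hat{f},p_2,\ldots,p_k)$ in the affine space of such tuples.  It is irreducible of dimension $\dim M + 2$.  Rescaling $t$ contracts $Z$ to the point $(\hat{P}t^e,0,\ldots,0)$.  We call $Z$ the \emph{cone} over $M$ and this point its vertex.

Pull back a local equation of $D$ at $P$ under $\hat{f}$, expand it in powers of $t^{-1}$, and let $\lambda$ be the coefficient of $t^{-m_1}$.  This is a regular function on $Z$ which is nonzero at every $\mu$-curve and zero at the vertex.  Therefore $Z \cap \{\lambda=0\}$ is nonempty of pure dimension $\dim M + 1$.  At any point of $Z$ we can write $\hat{f} = h\hat{g}$, where $h$ is a monic polynomial and $\hat{g}$ has no zeros.  Then $\hat{g}$ defines a map $g: \bP^1 \to X$ with $g(\infty)=P$.

\begin{lemm} \label{lemm: inequality}
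At every point of $Z \cap \{\lambda=0\}$ the map $g$ has image in $D$, and $h$ has at most $d - \deg g$ distinct roots.
\end{lemm}

\begin{proof}
Approach the point by $\mu$-curves.  On a fixed neighborhood of $\infty$ these converge uniformly to $g$ and meet $D$ only at $\infty$, with multiplicity $m_1$.  By Hurwitz's theorem either $g$ maps into $D$ or it has contact order exactly $m_1$ at $\infty$.  The second case is excluded since $\lambda=0$.

Now take a stable limit of the graphs in $X \times \bP^1$.  It consists of the graph of $g$ with trees attached over finitely many points of $\bA^1$.  Intersecting with a general hyperplane shows that the projective degree of the tree over $a$ is the multiplicity of $a$ as a root of $h$.  So each root carries a tree of degree at least $1$, and these degrees add up to $d-\deg g$.
\end{proof}

Let $Z'$ be a component of $Z \cap \{\lambda=0\}$.  At a general point of $Z'$ the map $g$ lies in a fixed component $G$ of $\Mor(\bP^1,D;\infty \mapsto P)$, possibly the constant map, and $h$ has a fixed number $r \leq d - \deg g$ of distinct roots with fixed multiplicities.  Thus $Z'$ is contained in the closure of the image of $G \times \bA^r \times \bA^{k-1}$, and
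\begin{equation} \label{eq: dimension}
\dim M + 1 \leq \dim G + r + k - 1.
\end{equation}

\begin{prop} \label{prop: structure}
Suppose that $P$ is very general and that $(k,d) \neq (1,1)$.  Then $r = d - \deg g$.  For every $g \in G$ and all distinct points $a_1,\ldots,a_r,p_2,\ldots,p_k \in \bA^1$ with $g(a_j) \notin B$, the closure of $M$ contains a comb whose handle is $g: (\bP^1,\infty,p_2,\ldots,p_k) \to D$ and whose teeth are $\bA^1$-lines attached at $a_1,\ldots,a_r$.
\end{prop}

\begin{proof}
Since $P$ is very general we have $\dim M = d+k-2$ and $\dim G = \deg g$.  So \eqref{eq: dimension} is an equality, $r = d-\deg g$, and $Z'$ contains the whole image of $G \times \bA^r \times \bA^{k-1}$.

Take the point of $Z'$ determined by the given data and form a limit of graphs as in Lemma \ref{lemm: inequality}.  The tree over $a_j$ must have degree exactly $1$.  It has no marked points, so by stability it is a single component $T_j$.  Since $g(a_j) \notin B$, the curve $T_j$ is not contained in $D$.  A point of $T_j$ other than the node cannot map to $D$.  Indeed, it would be an isolated point of the preimage of $D$, and hence a limit of marked points.  Thus $T_j$ is an $\bA^1$-line, and it is free because $g(a_j) \notin B$.  The map to $X$ is already stable, since for constant $g$ we have $k+r = k+d \geq 3$.
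\end{proof}

\begin{coro} \label{coro: stars}
Suppose that $P$ is very general.
\begin{enumerate}
\item If $k \geq 2$, then the closure of $M$ contains a star with one tooth.
\item If $k=1$, $d \geq 2$, and $r \geq 1$ for some component $Z'$, then the closure of $M$ contains a star with two teeth, one of which is an $\bA^1$-line.
\end{enumerate}
\end{coro}

\begin{proof}
Start with a comb as in Proposition \ref{prop: structure}, with the points in general position.  We may assume that it is not already a star of the required kind.

(1) Multiply $p_2,\ldots,p_k$ by a common factor tending to $\infty$.  There are only finitely many $\bA^1$-lines with contact point $g(a_j)$, so along a subsequence the teeth are constant.  In the limit all the marked points lie on a contracted component with one node.  Now apply Proposition \ref{prop: gluing}.(3).

(2) Let $a_1$ tend to $\infty$.  Along a subsequence the pointed curve $T_1$ converges to a stable map of degree $1$ through $P$.  As in the proof of Proposition \ref{prop: structure}, it is a free $\bA^1$-line.  So the limit is a comb in which $p_1$ lies on a contracted component with two nodes, one of them leading to this line.  Apply Proposition \ref{prop: gluing}.(3) again.
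\end{proof}

Inequality \eqref{eq: dimension} also controls the non-dominant components.  We use the following result, in which $V$ is the union of the subvarieties of $D$ whose Fujita invariant with respect to $-K_D$ is greater than $1$.  It is a proper closed subset by \cite{HJ17}.

\begin{theo}[\cite{LT19} Theorem 1.1] \label{theo: LT}
Let $D$ be a smooth Fano variety.  There is a proper closed subset $V \subsetneq D$ such that every component of $\Mor(\bP^1,D)$ containing a curve which does not lie in $V$ is dominant and has the expected dimension.
\end{theo}

\begin{prop} \label{prop: nondominant}
The curves in a non-dominant component of $M_\mu(X,\beta)$ meet $D$ only along $V$.
\end{prop}

\begin{proof}
By symmetry it suffices to consider $p_1$.  Let $W \subsetneq D$ be the closure of the image of the component under evaluation at $p_1$, and suppose that $W \not\subset V$.  For general $P \in W$ the space $M_\mu(X,\beta)_P$ has a component of dimension at least $d+k+n-3-\dim W$.  By \eqref{eq: dimension} we find a component $G$ with
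\[
\dim G \geq \deg g + n-1-\dim W.
\]
In particular $g$ is not constant.  Varying $P$, we obtain a family of maps $g: \bP^1 \to D$ with $g(\infty) \in W \setminus V$ whose dimension is at least the expected dimension $\deg g + n-1$.  By Theorem \ref{theo: LT} it is dense in a dominant component of $\Mor(\bP^1,D)$.  This is impossible since $W \neq D$.
\end{proof}

\section{Low degree curves} \label{sec: lowdegree}

In this section $(X,D)$ is a complete intersection pair of index $1$.  This is the only place where generality is needed.  We will use a standard form of Bertini's theorem.

\begin{lemm} \label{lemm: bertini}
Let $I \to \Lambda$ be a morphism of finite type to an irreducible variety and let $J \subset I \times_\Lambda I$ be an irreducible open subset.  Suppose that for very general $\theta \in \Lambda$ the fiber $I_\theta$ is nonempty and $J_\theta$ is dense in $I_\theta \times I_\theta$.  Then $I_\theta$ is irreducible for general $\theta$.
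\end{lemm}

\begin{proof}
The generic fiber of $I \times_\Lambda I$ is irreducible.  So the Galois group acts transitively on ordered pairs of components of the geometric generic fiber of $I$.  It preserves the diagonal pairs, so there is only one component.
\end{proof}

\subsection{Lines}

\begin{lemm} \label{lemm: lines}
If $(X,D)$ is general then the free $\bA^1$-lines on $X$ form an irreducible family.
\end{lemm}

\begin{proof}
Let $\Lambda$ parametrize the tuples $(F,G_1,\ldots,G_c)$ defining smooth pairs, and let $I_\theta$ be the space of free $\bA^1$-lines.  It is nonempty by Lemma \ref{lemm: linecount}.  Let $J$ be the locus where the two lines are disjoint.  Forms of any positive degree restrict surjectively to a union of two disjoint lines.  So $J$ is open in a vector bundle over the variety of pairs of disjoint pointed lines, and it is irreducible.  In a family of free $\bA^1$-lines the evaluation maps to $X \setminus D$ and to $D$ are smooth.  Hence the members meeting a fixed $\bA^1$-line have codimension at least $n-2 \geq 1$, and $J_\theta$ is dense.
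\end{proof}

\subsection{Conic curves}

\begin{theo} \label{theo: conics}
Let $(X,D)$ be general and let $P \in D$ be general.  Then the curves in $A(Y,2)_P$ which are not double covers of lines form a nonempty irreducible family.
\end{theo}

\begin{proof}
Using the action of $\mathrm{PGL}_{N+1}$, we may fix $P$ and take a general member $\theta$ of the space $\Lambda$ of tuples $(F,G_1,\ldots,G_c)$ which vanish at $P$ and define a smooth pair.  Let $\mathcal{P}$ be the space of vectors $\hat{f} = \hat{P}t^2+ut+v$ with $\hat{P},u,v$ linearly independent, and set
\[
I_\theta = \{ \hat{f} \in \mathcal{P} \ : \ G_1(\hat{f}) = \cdots = G_c(\hat{f}) = 0, \ F(\hat{f}) = 1 \}.
\]
Every curve in $A(Y,2)_P$ can be parametrized with $z=1$.  If its image in $X$ is a line, then it is an $\bA^1$-line and its preimage in $Y$ is a union of lines.  So $I_\theta$ surjects onto the family in the statement, and it suffices to prove that $I_\theta$ is irreducible.

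For very general $\theta$ the point $P$ is very general in $D$, so $I_\theta$ has pure dimension $2$.  It is nonempty, since we can smooth a star whose teeth are two distinct lines of $Y$.  Each $\hat{f}$ imposes $2N$ affine linear conditions on $\theta$.  Let $J \subset I \times_\Lambda I$ be the locus where the $4N$ conditions imposed by $\hat{f}$ and $\hat{f}'$ are independent.  It is open in an affine bundle over an open subset of $\mathcal{P} \times \mathcal{P}$, so it is irreducible.  By Lemma \ref{lemm: bertini} it remains to show that the complement of $J_\theta$ in $I_\theta \times I_\theta$ has dimension at most $3$.

Let $C,C'$ be the conics parametrized by $\hat{f},\hat{f}'$.  Let $\ell$ be the linear form on the plane of $C$ such that $\ell(\hat{f})=1$, and define $\ell'$ in the same way.  Then $\ell$ defines the tangent line of $C$ at $P$, and $F = \ell^{d_0}$ on $C$.  Rescaling $t$ rescales $\ell$, and $(C,\ell)$ determines $\hat{f}$ up to substitutions $t \mapsto \pm t + b$.  In particular the pairs with $C=C'$ form a subset of $I_\theta \times I_\theta$ of dimension $3$.

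Assume that $C \neq C'$.  The corank of the $4N$ conditions is $\delta = \sum_{i=0}^c \delta(d_i)$, where $4j+1-\delta(j)$ is the Hilbert function of $C \cup C'$ in degree $j$.  A locus of codimension $\gamma$ in $\mathcal{P} \times \mathcal{P}$ on which the corank is $\delta$ contributes a subset of $I \times_\Lambda I$ of dimension at most $\dim \Lambda + 4 + \delta - \gamma$.  So whenever $\delta>0$ it is enough to show that the pairs for which the conditions are solvable have codimension $\gamma>\delta$.  We separate into cases according to the position of the two planes.

\medskip \noindent
\textbf{The planes meet only at $P$.}  Then $\delta=0$.

\medskip \noindent
\textbf{The planes meet in a line $T$, and $C \cap T \neq C' \cap T$.}  Then $\delta(j)=0$ for $j \geq 2$ and $\delta(1)=1$.  So we may assume that $d_0=1$, in which case $\delta=1$ and $N \geq 4$.  It is $N-3$ conditions for the planes to meet in a line.  Solvability requires $\ell|_T = \ell'|_T$.  At least one conic is not tangent to $T$, so by rescaling its parameter we see that this is a further condition.  Hence $\gamma \geq N-2 > \delta$.

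\medskip \noindent
\textbf{The planes meet in a line $T$, and $C \cap T = C' \cap T$.}  Then $\delta(j)=1$ for all $j$, so $\delta=c+1$.  It is $N-1$ conditions for the conics to be tangent at $P$.  It is $N-2$ conditions for them to share a second point, and the equality $\ell^{d_0} = \ell'^{\,d_0}$ at that point is one more.  Hence $\gamma \geq N-1 = c+n-1 > \delta$.

\medskip \noindent
\textbf{The planes coincide.}  Suppose that such pairs are dense in a component of $I_\theta \times I_\theta$.  Then some plane contains infinitely many conics of $X$, and so it lies in $X$.  By the Lefschetz theorem this is impossible if $n=3$ and $c \geq 1$.  We may therefore assume that $c=0$ or $n \geq 4$.

We have $\delta(1)=2$ and $\delta(j)=3$ for $j \geq 2$.  Fix $\hat{f}$.  We claim that the coplanar $\hat{f}'$ for which the conditions are solvable depend on at most $4$ parameters.  There are finitely many $\ell'$ with $\ell'^{\,d_0} = \ell^{d_0}$ on $C$, and each corresponds to a $4$-dimensional set of $\hat{f}'$.  The remaining $\ell'$ depend on $2$ parameters.  For each of them the scheme $C \cap C'$ is contained in the divisor of $\ell^{d_0} - \ell'^{\,d_0}$ on $C$, so $C'$ lies in one of finitely many pencils.  The parametrization contributes one more parameter, which proves the claim.  Thus $\gamma \geq 2N-2$.

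If $c=0$ then $\gamma \geq 4 > \delta$.  If $n \geq 4$, we add the inequalities $N \geq c+4$ and $N \geq 2c+d_0$ to obtain $\gamma \geq 3c+d_0+2 > 3c + \delta(d_0) = \delta$.
\end{proof}

\section{Movable Bend and Break Lemma} \label{sec: movable}

We first treat complete intersection pairs, working on the cyclic cover $Y$ of Section \ref{subsec: ci}.

\begin{prop} \label{prop: splitline}
Let $(X,D)$ be any complete intersection pair of index $1$ and let $P \in D$ be very general.  For $e \geq 2$ the closure of every component $M$ of $A(Y,e)_P$ contains a star with two teeth, one of which is a line.
\end{prop}

\begin{proof}
Consider the pairs $(\hat{f},z)$, where $\hat{f} = \hat{P}t^e + \cdots$ is a vector of $N+1$ polynomials and $z$ is a constant.  Let $Z_e \subset \bA^{(N+1)e+1}$ be the scheme defined by
\[
G_1(\hat{f}) = \cdots = G_c(\hat{f}) = 0, \qquad F(\hat{f}) = z^{d_0}.
\]
The leading coefficients vanish automatically, so there are $Ne$ equations and every component has dimension at least $e+1$.  The locus $\{z=0\}$ consists of the products $h\hat{g}$ where $g$ is a map to $D$ with $g(\infty)=P$.  It has dimension $\deg h + \deg g = e$.  The locus $\{z \neq 0\}$ consists of the parametrized curves in $A(Y,e)_P$.  It follows that $Z_e$ is a complete intersection of dimension $e+1$ whose components are the cones over the components of $A(Y,e)_P$.  The function $\lambda$ of Section \ref{sec: boundary} is $z$.

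Let $Z$ be the cone over $M$.  By Corollary \ref{coro: stars} it suffices to find a component $Z'$ of $Z \cap \{z=0\}$ with $r \geq 1$.  If $Z$ is the only component of $Z_e$, take $Z' = \{(h\hat{P},0)\}$.

Otherwise we use the fact that a complete intersection is locally connected in codimension $1$ (\cite{Har62}).  Every component of $Z_e$ contains the vertex, so $Z$ meets the cone over some other component $M'$ in dimension $e$.  The two cones are disjoint where $z \neq 0$, so they share a component $Z'$ of $\{z=0\}$.  If we had $r=0$ for $Z'$, then by Proposition \ref{prop: structure} the closures of $M$ and $M'$ would contain the same comb with no teeth.  This contradicts Corollary \ref{coro: unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: mbb}]
Fix a very general point $P \in D$ and a component of $M_P$.  In case (1) this component is the image of a component of $A(Y,d)_P$, and we push forward the star given by Proposition \ref{prop: splitline}.

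In cases (2) and (3) the Fano variety $D$ has the following property: every component of $\oM_{0,0}(D)$ containing a free curve of degree $d$ also contains a union of two free curves.  For del Pezzo surfaces and $d \geq 4$ this is proved in \cite{Tes09}, the case of multiple covers of conics being clear.  For Fano threefolds it is proved in \cite{BLRT22} whenever $d$ is at least an explicit absolute constant $Q$.

Apply Proposition \ref{prop: structure}.  If $r \geq 1$ we conclude by Corollary \ref{coro: stars}.  If $r=0$ then the closure of $M$ contains a pointed free curve of degree $d$ in $D$.  Deform it through free curves to a union of two free curves, and let the marked point tend to the node.  This is a connected family of combs with no teeth, so by Corollary \ref{coro: unique} it stays in the closure of $M$.  In the limit the marked point lies on a contracted component with two nodes, and we apply Proposition \ref{prop: gluing}.(3).
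\end{proof}

We return to a complete intersection pair of index $1$ and a very general point $P \in D$.  Let $\Gamma = L_1 + \cdots + L_e$ be a formal sum of lines of $Y$ through $P$, with repetitions allowed.  For $e \geq 2$, the combs with teeth $L_1,\ldots,L_e$ and contracted handle are parametrized by $\oM_{0,e+1}$.  They are simple, since lines of $Y$ have contact order $1$.  By Corollary \ref{coro: unique} they determine a single component $M(\Gamma)$ of $A(Y,e)_P$.  For $e=1$ we let $M(L)$ be the point $L$.

\begin{theo} \label{theo: sumoflines}
Let $(X,D)$ be a complete intersection pair of index $1$ and let $P \in D$ be very general.
\begin{enumerate}
\item Every component of $A(Y,e)_P$ has the form $M(\Gamma)$.
\item If $(X,D)$ is general, then all the sums $\Gamma$ of degree $e$ which involve at least two distinct lines give the same component.
\end{enumerate}
\end{theo}

\begin{proof}
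(1) We argue by induction on $e$, the case $e=1$ being trivial.  By Proposition \ref{prop: splitline} the closure of a component $M$ contains a star with teeth $L$ and $T$, where $L$ is a line.  By induction $T$ lies in some $M(\Gamma')$.  Move $T$ in $M(\Gamma')$, and if $e \geq 3$ let it degenerate to a star with teeth $\Gamma'$.  We obtain a connected family of simple combs ending at a comb with contracted handle and teeth $L+\Gamma'$.  So $M = M(L+\Gamma')$.

(2) If $L \neq L'$ then $M(L+L')$ does not consist of double covers of lines, so it is the family of Theorem \ref{theo: conics}.  This settles the case $e=2$.  For $e \geq 3$ fix a sum $\Gamma'$ of $e-2$ lines.  The stars whose teeth are $\Gamma'$ and one member of the family of conics form a connected family of simple combs.  Letting the conic degenerate, we see that $M(L+L'+\Gamma')$ is the same for all pairs $L \neq L'$.  In other words, we may replace any two distinct lines in $\Gamma$ by any other two distinct lines.

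Fix distinct lines $L_1,L_2$.  We show that these moves take $\Gamma$ to $(e-1)L_1+L_2$.  If $\Gamma$ contains two distinct lines other than $L_1$, replace them by $L_1+L_2$.  Otherwise $\Gamma = iL_1+jL$ with $i,j \geq 1$.  If $j=1$, replace $L_1+L$ by $L_1+L_2$ and stop.  If $j \geq 2$, use Lemma \ref{lemm: linecount} to choose $L' \neq L_1,L$.  Replace $L_1+L$ by $L_1+L'$, and then replace $L+L'$ by $L_1+L_2$.  Each round increases the coefficient of $L_1$ and leaves at least two distinct lines, so the process ends.
\end{proof}

It remains to descend to $X$ and to allow several contact points.

\begin{proof}[Proof of Theorem \ref{theo: main}]
Let $V$ be as in Theorem \ref{theo: LT}.  By Proposition \ref{prop: nondominant} the components in the statement are exactly the dominant ones, and these have the expected dimension.

\medskip \noindent
\textbf{Step 1: $\bA^1$-curves.}  For $e=1$ the statement is Lemma \ref{lemm: lines}.  Let $e \geq 2$.  By the same lemma, the $\bA^1$-curves which are degree $e$ covers of free $\bA^1$-lines form an irreducible family.  They are free and depend on $(n-1)+(e-1)$ parameters, so they are dense in a dominant component $A^{\mathrm{cov}}$ of $A(X,e)$.

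Fix a very general point $P$.  The covers of a line $L \subset Y$ through $P$ depend on $e-1$ parameters and degenerate to a star with teeth $eL$, so they form the component $M(eL)$.  By Theorem \ref{theo: sumoflines} there is exactly one other component of $A(Y,e)_P$.  Hence $A(X,e)_P$ has exactly one component which does not consist of covers of lines, and so $A(X,e)$ has exactly one dominant component $A^{\mathrm{main}}$ besides $A^{\mathrm{cov}}$.  For $1<j<e$ the $j$-fold covers in $A(X,e)_P$ depend on $(e/j-1)+(j-1) < e-1$ parameters.  Thus a general member of $A^{\mathrm{main}}$ is birational onto its image.

\medskip \noindent
\textbf{Step 2: several contact points.}  Let $k \geq 2$.  For a dominant component $A$ of $A(X,e)$, consider the $k$-pointed stars whose only tooth is a free member of $A$.  They form a connected family of simple combs, so they determine a dominant component $A_\mu$ of $M_\mu(X,e)$.  By Corollary \ref{coro: stars}.(1) every dominant component arises in this way.  This finishes the proof when $e=1$.

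For $e \geq 2$ the only candidates are $A^{\mathrm{main}}_\mu$ and $A^{\mathrm{cov}}_\mu$.  A general member of the first is birational onto its image, since it specializes to a map whose image cycle is reduced.  Suppose that $d_0$ divides every $m_i$.  Identify the affine part of a free $\bA^1$-line with $\bA^1$.  Its covers with poles of orders $m_i/d_0$ at the points $p_i$ are free $\mu$-curves.  As the line varies these form an irreducible family of dimension $(n-1)+(e+k-2)$, which is the expected dimension.  So they are dense in a second component, and the list is complete.

\medskip \noindent
\textbf{Step 3: contact orders not divisible by $d_0$.}  Suppose that $e \geq 2$ and that $d_0 \nmid m_i$ for some $i$.  We must show that $A^{\mathrm{cov}}_\mu = A^{\mathrm{main}}_\mu$.  All maps in this step send $p_1$ to a fixed very general point $P$.

Fix an $\bA^1$-line $L \subset X$ through $P$ and a point $x \in L \setminus D$.  Choose a small ball $O \subset X \setminus D$ around $x$ which has connected intersection with $L$ and meets no other $\bA^1$-line through $P$.  The combs with contracted handle and $e$ teeth mapping isomorphically to $L$ are parametrized by $\oM_{0,k+e}$.  On any map $\phi$ close to such a comb, choose points $t_1,t_2$ close to the preimages of $x$ on the first two teeth.  An arc $\alpha$ from $t_1$ to $t_2$ avoiding $\phi^{-1}(D)$ maps to a path with both ends in $O$.  Closing it up in $O$ gives a loop in $X \setminus D$.  Let $\kappa(\phi,\alpha) \in \mathbb{Z}/d_0$ be the monodromy of $Y \setminus D \to X \setminus D$ along this loop.  It is constant when $(\phi,\alpha)$ varies continuously.

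Let $f_0$ be one of these combs whose handle has two components, one carrying the marked points and the other carrying the teeth.  Let $\cH$ be a small chart at $f_0$.  Suppose that $\phi \in \cH$ is a $\mu$-curve or a star with one tooth.  Cut its domain at the node of the handle, or along the corresponding vanishing cycle.  The side containing $t_1,t_2$ is a disc which avoids $\phi^{-1}(D)$.  Taking $\alpha$ in this disc defines a locally constant function $\kappa(\phi)$.  If $\phi$ is a star whose tooth covers a line, then that line is $L$, and $\kappa(\phi)=0$ because $L \setminus D$ is simply connected.  Such stars occur in $\cH$: take the covers given by large multiples of a polynomial whose roots are the attaching points of the teeth.  Smoothing one of them gives a curve $\phi_0 \in \cH$ which lies in $A^{\mathrm{cov}}_\mu$ and has $\kappa(\phi_0)=0$.

Consider the following loop of combs based at $f_0$.  Smooth the node of the handle, carry the attaching point $q_1$ out to $p_i$, once around it and back by the same route, and then restore the node.  Cover this loop by finitely many small charts.  By Proposition \ref{prop: gluing}.(1), every branch in one of these charts accumulates at each comb of the loop lying in that chart.  So, passing from each chart to the next, we can follow the loop by a path of free $\mu$-curves from $\phi_0$ to some $\phi_1 \in \cH$.  In particular $\phi_1$ lies in $A^{\mathrm{cov}}_\mu$.  Along this path $t_1$ travels once around $p_i$.  Thus the transported arc differs from the arc defining $\kappa(\phi_1)$ by a loop around $p_i$, and
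\[
\kappa(\phi_1) = \pm m_i \neq 0 \in \mathbb{Z}/d_0.
\]

By Proposition \ref{prop: gluing}.(3) there is a path in the branch of $\phi_1$ converging to a star with one tooth.  This star has $\kappa \neq 0$, so its tooth is a free $\bA^1$-curve which does not cover a line.  The tooth therefore lies in $A^{\mathrm{main}}$, and Corollary \ref{coro: unique} gives $A^{\mathrm{cov}}_\mu = A^{\mathrm{main}}_\mu$.
\end{proof}

\begin{rema}
Pairs of index at least $2$ are much simpler.  They carry no curves of degree $1$, so $r=0$ always, and the proof of Proposition \ref{prop: splitline} shows directly that $Z_e$ is irreducible.  Step 2 then gives a unique dominant component for every $e$ and $\mu$.
\end{rema}

\section{Geometric Manin's Conjecture} \label{sec: GM}

Geometric Manin's Conjecture, as formulated in \cite{LT19}, replaces a count of curves over a finite field by a count of components, each weighted by $q$ to the power of its dimension.  Non-dominant families and families of covers of minimal curves belong to the exceptional set and are left out.  We make the analogous definition for $\bA^1$-curves on a complete intersection pair of index $1$.

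Consider the space of degree $j$ morphisms $f: \bP^1 \to X$ with $f^{-1}(D) = \{\infty\}$.  Let $\mathcal{M}_j$ be the set of its dominant components whose general member is birational onto its image.  Put
\[
\overline{N}(X,D,q,e) = \sum_{j=1}^{e} \sum_{W \in \mathcal{M}_j} q^{\dim W}.
\]
If $(X,D)$ is general, then by Theorem \ref{theo: main} the set $\mathcal{M}_j$ has exactly one element, and its dimension is $j+n$.  Summing the geometric series proves Corollary \ref{coro: count}.

Next fix $m \geq 1$ and consider the orbifold divisor $D_m = (1-\frac{1}{m})D$.  Its Campana curves are the $\mu$-curves with all $m_i \geq m$.  Suppose that $(X,D)$ is general and that $m$ divides $d_0e$.  By Theorem \ref{theo: main}, among the dominant and generically birational families of Campana curves $C$ of degree $e$ there is exactly one of the largest dimension.  It has $\mu = (m,\ldots,m)$ and dimension $-(K_X+D_m) \cdot C + n-3$, as Batyrev's heuristic requires.

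Finally, the logarithmic analogue of Batyrev's prediction of polynomial growth holds for dominant families without any generality assumption.

\begin{coro}
Let $(X,D)$ be any complete intersection pair of index $1$ and dimension at least $3$, and let $s = \prod_{i=0}^c d_i!$.  For every $e$ and $\mu$, the space $M_\mu(X,e)$ has at most $\binom{e+s-1}{s-1}$ dominant components.
\end{coro}

\begin{proof}
For $\bA^1$-curves this follows from Lemma \ref{lemm: linecount} and Theorem \ref{theo: sumoflines}.(1).  The surjection $A \mapsto A_\mu$ constructed in Step 2 above does not use generality.
\end{proof}

\end{document}
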